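\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\TT{\widetilde{T}}
\def\cZ{\mathcal Z}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Carries in the Pentagonal Domain Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Akiyama and Harriss that the
pentagonal domain exchange acts on its attractor as the $2$-adic odometer.
The proof rests on four affine identities. It needs no substitution,
automaton or open set condition.
\end{abstract}

\maketitle

Odometers entered the theory of piecewise isometries early:
Adler-Kitchens-Tresser \cite{AKT} found a triadic one in an eight-fold
example. Later Lowenstein \cite{L} described the aperiodic orbits of
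recursively tiled piecewise rotations by Vershik maps. This note concerns a
five-fold rotation $T$ of two pieces of a lozenge, which governs the integer
recurrence $0\le a_{n+1}+\frac{1+\sqrt5}{2}a_n+a_{n-1}<1$. Its
renormalization was studied by Kouptsov-Lowenstein-Vivaldi \cite{KLV} and
Akiyama-Brunotte-Peth\H o-Steiner \cite{ABPS}. Akiyama-Harriss
\cite[Theorem 3]{AH} proved that a first return map $\TT$ of $T$, restricted
to the attractor $Y'$ of four similitudes, is isomorphic to the $2$-adic
odometer, and that the renormalization map $S$ becomes the shift of base four
digits.

Our aim is a simpler proof of this result (Theorem \ref{Main}). The proof in
\cite{AH} passes from $\Z_2$ to $Y'$ through a substitution subshift, using
its unique decoding and its unique ergodicity. It also relies on the open set
condition, on a dissection into periodic pentagons, and on a B\"uchi automaton
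which controls their edges. None of these is used here.

The idea comes from ordinary addition. Let $e_j(z)=j+4z$ be the map which
attaches a new lowest digit $j$ to a number written in base four. Then
$$
e_j(z)+1=e_{j+1}(z)\quad (j=0,1,2),\qquad e_3(z)+1=e_0(z+1),
$$
the last equation being the carry. In Section \ref{Carry} we check that the
four similitudes obey the same rules, with $\TT$ in place of $+1$, at every
point of the domain of $\TT$. In Section \ref{Coding} we conclude that the
address map of $Y'$ turns $+1$ into $\TT$. It remains to tell the four pieces
of $Y'$ apart, and the dynamics does this for us: orbits of the odometer are
dense, so it is enough to locate one point of each piece. Injectivity and the
formula for $S$ then follow together.

The rules above are the usual recursive definition of the adding machine, see
\cite{N}. Lemma \ref{Rel} is an explicit form of the self-inducing structure
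found in \cite{ABPS,AH}. The resulting permutation of cylinders is already
observed in \cite{AH}, where it is read from a figure and used to show
invariance of the measure. A direct conjugacy to the odometer by an address
map is used by Hooper-Rafi-Randecker \cite{HRR} for an infinite interval
exchange. What we add is that the carry relations also give the separation of
the pieces and take care of the boundaries. Only two general results are
quoted: the uniqueness of self-similar sets and measures, and the
Lusin-Souslin theorem.

\section{Proof of the carry relations}
\label{Carry}

Put $\zeta=e^{2\pi i/5}$, $\omega=(1+\sqrt5)/2$, $\tau=1/\omega$ and
$v=-\zeta^{-1}=e^{3\pi i/5}$, so that
$$
\tau+\tau^2=1,\qquad \zeta+\zeta^{-1}=\tau,\qquad
\tau(\zeta^2+\zeta^{-2})=-1 .
$$
For $s,t\in\R$ we write $(s,t)$ for the complex number $s+tv$. Thus
$\zeta=(\tau,1)$, $e^{\pi i/5}=(1,\tau)$ and $(s,t)/\zeta=(t,\tau t-s)$.
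The lozenge $L=\{(s,t): 0\le s,t<1\}$ splits into
$$
\Delta=\{x\in L:\im(x/\zeta)\ge0\}=\{(s,t)\in L: s\le\tau t\}
\quad\text{and}\quad \cZ=L\setminus\Delta .
$$
The map $T$ is $x/\zeta$ on $\Delta$ and $(x-1)/\zeta=v+x/\zeta$ on $\cZ$.
In coordinates it is $T(s,t)=(t,(\tau t-s)\bmod 1)$. Hence $T$ is a bijection
of $L$, and the trapezoid $W=T(\cZ)$ is
\begin{equation}
\label{W}
W=\{(s,t)\in L: t>\tau s\}
 =\{x\in L\setminus\{0\}: \pi/5<\arg x\le 3\pi/5\}.
\end{equation}
In particular $W\cap\Delta=\Delta\setminus\{0\}$. See Figure \ref{Fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(3.4cm,0cm)},y={(-1.051cm,3.234cm)}]
\draw (0,0)--(1,0)--(1,1)--(0,1)--cycle;
\draw (0,0)--(0.618,1);
\node at (0.2,0.7) {$\Delta$};
\node at (0.65,0.4) {$\cZ$};
\node[below] at (0,0) {$0$};
\node[below] at (1,0) {$1$};
\node[above] at (0,1) {$v$};
\node[above] at (0.618,1) {$\zeta$};
\end{tikzpicture}
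\qquad
\begin{tikzpicture}[x={(3.4cm,0cm)},y={(-1.051cm,3.234cm)}]
\fill[gray!25] (0,0)--(1,0.618)--(1,1)--(0,1)--cycle;
\draw (0,0)--(1,0)--(1,1)--(0,1)--cycle;
\draw[dashed] (0.382,0)--(0.382,0.382)--(0,0.382);
\node at (0.8,0.76) {$W$};
\node at (0.13,0.25) {$L'$};
\node[below] at (0,0) {$0$};
\fill (0,0.618) circle (1.5pt) node[left] {$f_0(0)$};
\fill (0.382,0.618) circle (1.5pt) node[above] {$f_1(0)$};
\fill (0.618,1) circle (1.5pt) node[above] {$f_2(0)$};
\end{tikzpicture}
\caption{The two pieces of $L$, and the sets $W$ (shaded) and $L'$.}
\label{Fig}
\end{figure}

Let $\TT$ be the first return map of $T$ to $W$. A point of $W\cap\cZ$ returns
at once. For $x\in W\cap\Delta$ the argument of $T(x)$ is in $[0,\pi/5]$, so
$T(x)\in\cZ\setminus W$ and $x$ returns at the second step. Therefore
\begin{equation}
\label{Ret}
\TT(x)=\begin{cases} v+\zeta^{-2}x & \im(x/\zeta)\ge0,\\
                     v+\zeta^{-1}x & \im(x/\zeta)<0.\end{cases}
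\end{equation}

Let $L'=\tau^2L$. If the orbit $x,T(x),T^2(x),\dots$ meets $L'$, then $S(x)$
is defined as $\omega^2$ times its first point in $L'$. For $x\in W$ the
$\TT$-orbit gives the same result. Indeed it skips only points
$T(s,t)=(t,\tau t-s)$ with $(s,t)\in\Delta$, and if such a point is in $L'$,
then $s\le t<\tau^2$ and $(s,t)$ was in $L'$ already.

The four similitudes are
\begin{align*}
f_0(x)&=\tau v+\tau^2x, & f_1(x)&=\tau\zeta+\tau^2\zeta^3x,\\
f_2(x)&=\zeta+\tau^2\zeta^2x, & f_3(x)&=\tau^2x .
\end{align*}
In the notation of \cite{AH} they are $d_m+\zeta^m\omega^{-2}x$ for
$m=5,3,2,0$, in this order. By (\ref{W}) we have $W\cap L'=f_3(W)$.

\begin{lem}
\label{Rel}
Each $f_j$ maps $W$ into itself, and at every point of $W$,
$$
\TT f_0=f_1,\qquad \TT f_1=f_2,\qquad \TT f_2=f_3,\qquad \TT f_3=f_0\TT .
$$
Consequently $\TT^4f_j=f_j\TT$ on $W$ for each $j$.
\end{lem}

\begin{proof}
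Let $x=(s,t)\in W$. Then $f_0(x)=(\tau^2s,\tau+\tau^2t)$ has first coordinate
in $[0,\tau^2)$ and second coordinate in $[\tau,1)$. So it lies in
$\Delta\setminus\{0\}\subset W$ and takes the first branch of (\ref{Ret}).
As $\pi/5<\arg x\le3\pi/5$, we also have
$$
\im(f_1(x)/\zeta)=\tau^2\im(\zeta^2x)<0,\qquad
\im(f_2(x)/\zeta)=\tau^2\im(\zeta x)\ge0 .
$$
Hence we obtain in turn
\begin{align*}
\TT f_0(x)&=v+\tau\zeta^{-2}v+\tau^2\zeta^{-2}x=f_1(x),\\
\TT f_1(x)&=v+\tau+\tau^2\zeta^2x=f_2(x),\\
\TT f_2(x)&=v+\zeta^{-1}+\tau^2x=f_3(x),
\end{align*}
and each of these points is in $W$, being a value of $\TT$. Finally $x$ and
$\tau^2x$ take the same branch of (\ref{Ret}), so
$\TT f_3(x)=v+\tau^2(\TT(x)-v)=f_0\TT(x)$.
\end{proof}

\section{Coding of the attractor by $2$-adic integers}
\label{Coding}

Since the $f_j$ are contracting similitudes, there are a unique non-empty
compact set $Y'\subset\C$ and a unique Borel probability measure $\nu$ on it
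such that
$$
Y'=\bigcup_{j=0}^3f_j(Y'),\qquad \nu=\frac14\sum_{j=0}^3\nu\circ f_j^{-1}
$$
(Hutchinson \cite{H}). Write $z\in\Z_2$ as $\sum_{n\ge0}z_n4^n$ with digits
$z_n\in\{0,1,2,3\}$, and let $\rho(z)=(z-z_0)/4$. Under the Haar measure
$\mu$ the digits are independent and uniformly distributed. The address map
$$
\phi(z)=\lim_{n\to\infty}f_{z_0}f_{z_1}\cdots f_{z_n}(0)
$$
is continuous, as the limit is uniform, and it satisfies
\begin{equation}
\label{Addr}
\phi(j+4z)=f_j(\phi(z))\qquad (j=0,1,2,3).
\end{equation}
By (\ref{Addr}) and uniqueness, $\phi(\Z_2)=Y'$ and $\mu\circ\phi^{-1}=\nu$.
Moreover $\phi(0)=v$ and $\phi(-1)=0$, these being the fixed points of $f_0$
and $f_3$. Neither lies in $W$. So $\TT$ is not defined on the whole of $Y'$,
and the diagrams below are understood up to null sets, as they are in
\cite{AH}. We will see that they hold at each point of the Borel set
$$
\Omega=\{z\in\Z_2:\ \phi(\rho^n(z))\in W\text{ for all }n\ge0\}.
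$$

\begin{thm}[Akiyama-Harriss]
\label{Main}
The restriction of $\TT$ to $Y'$ preserves $\nu$, and $(Y',\nu,\TT)$ is
isomorphic to the $2$-adic odometer $(\Z_2,\mu,z\mapsto z+1)$. The isomorphism
is the measure preserving and almost one to one map $\phi$, for which the
diagrams
$$
\begin{CD}
\Z_2 @>{+1}>> \Z_2\\
@V{\phi}VV @VV{\phi}V\\
Y' @>{\TT}>> Y'
\end{CD}
\qquad\qquad
\begin{CD}
\Z_2 @>{\rho}>> \Z_2\\
@V{\phi}VV @VV{\phi}V\\
Y' @>{S}>> Y'
\end{CD}
$$
commute. More precisely, $\Omega$ has full measure and is invariant under $+1$
and $\rho$, the map $\phi$ is injective on $\Omega$, and both diagrams commute
at every $z\in\Omega$.
\end{thm}

\begin{proof}
\emph{The set $\Omega$.}
By (\ref{Addr}) and $f_j(W)\subset W$, we have $z\in\Omega$ as soon as
$\phi(\rho^n(z))\in W$ for infinitely many $n$. So deleting or changing
finitely many digits does not affect membership of $\Omega$. As
$0,-1\notin\Omega$, it follows that $\Omega$ is invariant under $\rho$ and
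$z\mapsto z\pm1$. The point $\phi(-3)=f_1(0)=(\tau^2,\tau)$ is interior to
$W$. By continuity there is a finite word $w$ such that $\phi(z)\in\Int W$
whenever the digits of $z$ begin with $w$. Almost every $z$ contains $w$
infinitely often, so $\mu(\Omega)=1$.

\emph{The first diagram.}
Let $z=j+4y\in\Omega$ with $j=z_0$. Then $y\in\Omega$, so Lemma \ref{Rel}
applies to $\phi(y)$. We use induction on the number of initial digits $3$ in
$z$, which is finite since $z\ne-1$. If $j<3$, then
$\TT\phi(z)=f_{j+1}\phi(y)=\phi(z+1)$. If $j=3$, then
$$
\TT\phi(z)=f_0\TT\phi(y)=f_0\phi(y+1)=\phi(z+1).
$$

\emph{Separation.}
We claim that for $z\in\Omega$,
\begin{equation}
\label{Sep}
\phi(z)\in L'\iff z_0=3 .
\end{equation}
If $z_0=3$, then $\phi(z)\in f_3(W)\subset L'$. Conversely let
$\phi(z)\in L'$. The set $W\cap L'=f_3(W)$ is mapped into itself by $\TT^4$,
so $\phi(z+4n)\in L'$ for all $n\ge0$. The numbers $z+4n$ are dense in
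$z_0+4\Z_2$. Hence $\phi(z_0-4)=f_{z_0}(0)$ is in the closure of $L'$, and its
second coordinate is at most $\tau^2$. Since
$$
f_0(0)=(0,\tau),\qquad f_1(0)=(\tau^2,\tau),\qquad f_2(0)=(\tau,1),
$$
this forces $z_0=3$.

\emph{The second diagram and injectivity.}
Let $z\in\Omega$. By (\ref{Sep}), the $\TT$-orbit of $\phi(z)$ first meets
$L'$ at time $3-z_0$, at the point $\phi(3+4\rho(z))=\tau^2\phi(\rho(z))$.
Therefore $S\phi(z)=\phi(\rho(z))$. We also see that the point $\phi(z)$
determines both $z_0$ and $\phi(\rho(z))$. By iteration it determines all
digits of $z$, so $\phi$ is injective on $\Omega$.

A continuous map between Polish spaces which is injective on a Borel set sends
it to a Borel set (Lusin-Souslin, \cite[Theorem 15.1]{K}). Thus $\phi$ is a
Borel isomorphism from $\Omega$ onto $\phi(\Omega)$. As
$\nu=\mu\circ\phi^{-1}$, the latter set has full measure. On it
$\TT=\phi\circ(+1)\circ\phi^{-1}$, which preserves $\nu$ because $+1$
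preserves $\mu$.
\end{proof}

The label attached in \cite{AH} to the point $\phi(z)$ is
$-\sum(3-z_n)4^n=z+1$. This translation does not affect the first diagram. We
chose the origin so that $S$ corresponds exactly to $\rho$.

The theorem is now proved, and the rest of this section gives supplements.
First, `almost one to one' also holds in the stricter sense of fibres.

\begin{cor}
For almost every $z$, the point $\phi(z)$ has no other preimage in $\Z_2$.
\end{cor}

\begin{proof}
Let $z$ contain the word $w$ infinitely often, so that
$\phi(\rho^n(z))\in\Int W$ for all $n$, and let $\phi(y)=\phi(z)$. This point
lies in the open set $f_{z_0}(\Int W)$. As $\Omega$ is dense, some
$y'\in\Omega$ with $y'_0=y_0$ has $\phi(y')\in f_{z_0}(W)$. Then
$\phi(y'+3-z_0)\in f_3(W)$ by Lemma \ref{Rel}, and (\ref{Sep}) gives
$y_0=z_0$. Cancel $f_{z_0}$ and repeat.
\end{proof}

Next, the null set we discarded contains no aperiodic point. So we also
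recover \cite[Corollary 4]{AH}.

\begin{cor}
The set of aperiodic points in $W$ is exactly $\phi(\Omega)$. The $\TT$-orbit
of each of them is uniformly distributed with respect to $\nu$.
\end{cor}

\begin{proof}
For $z\in\Omega$ the orbit $(\phi(z+n))_n$ is aperiodic by injectivity. It is
uniformly distributed because $\phi$ is continuous and $z+n$ runs cyclically
through the residues modulo each power of $4$.

For the converse put $V=\bigcup_jf_j(W)$. Since $T$ maps $W\cap\Delta$
bijectively onto $\cZ\setminus W$, the map $\TT$ is a bijection of $W$, and
Lemma \ref{Rel} gives $\TT^{-1}(V)=V$. Let $x\in W$ be aperiodic. Both
branches of (\ref{Ret}) are rotations of order five, so its orbit uses each of
them infinitely often. It therefore contains a point $y=(s,t)\in W\cap\cZ$
with $\TT(y)=(t,\tau t-s+1)\in\Delta$. These conditions give
$$
t>\tau s,\qquad s>\tau t,\qquad s+t\le1 .
$$
If $s+t\le\tau^2$, then $y\in W\cap L'=f_3(W)$, because $s,t>0$. Otherwise
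$$
(s',t')=f_1^{-1}(y)=\bigl(\omega(1-s-t),\ 1-\omega^2(t-\tau s)\bigr)
$$
satisfies $0\le s'<1$, $t'<1$ and $t'-\tau s'=\omega^2(s-\tau t)>0$, so
$y\in f_1(W)$. In both cases $y\in V$, and hence $x\in V$.

Write $x=x_0=f_{z_0}(x_1)$ with $x_1\in W$. As $\TT^4f_j=f_j\TT$, the point
$x_1$ is aperiodic too. Continuing, we get $x_n=f_{z_n}(x_{n+1})$ with all
$x_n$ in the bounded set $W$. Then $x_n=\phi(\rho^n(z))$ for
$z=\sum z_n4^n$, so $z\in\Omega$ and $x=\phi(z)$.
\end{proof}

\section{Other self-inducing systems}

Little of the pentagon was needed for the isomorphism. Suppose that a self-map
of a Borel set $W\subset\R^d$ satisfies the carry relations in base $q\ge2$
with contracting similitudes $f_0,\dots,f_{q-1}$ which map $W$ into itself.
Suppose that their attractor $Y$ meets $\Int W$, that the fixed points of $f_0$
and $f_{q-1}$ are outside $W$, and that for each $j<q-1$ some point of $f_j(Y)$
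is outside the closure of $f_{q-1}(W)$. Then the proof of Theorem \ref{Main},
with $f_{q-1}(W)$ in place of $L'$, identifies the map on $Y$ with the $q$-adic
odometer. The sets $f_j(W)$ may overlap, as $f_1(W)$ and $f_3(W)$ do in our
case. The argument does require a constant return time, and we make no claim
about the seven-fold and nine-fold rotations of \cite{AH}.

\end{document}
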